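\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Third-Order Theorems for\\ Multiple Access and Random Access Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Effros, and Kostina determined the Slepian-Wolf rate region of a memoryless source to within $O(1/n)$ at blocklength $n$. They also showed that one deterministic rateless code attains this region for every set of active encoders. This paper gives a short proof of both theorems, for any number of encoders and for countable alphabets, and removes one of their moment assumptions. The proof compares the set of correctly decoded sequences with a threshold set that does not depend on the encoding maps. Under random binning and maximum likelihood decoding, the two sets differ by expected probability $O(1/\sqrt n)$. This follows from the Bhattacharyya inequality and the size of the largest binomial probability. Summing the estimate over the active sets gives the random access theorem. The only non-elementary result used is the multivariate Berry-Esseen theorem.
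\end{abstract}

\begin{IEEEkeywords}
Slepian-Wolf coding, random access, finite blocklength, third-order asymptotics, random binning, anti-concentration.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{his} paper concerns distributed compression of a memoryless source at blocklength $n$ and fixed error probability $\epsilon$, in two settings:
\begin{enumerate}
\item \emph{Multiple access}: A known group of encoders describe their sources separately, and one decoder must recover all of them.
\item \emph{Random access}: Any subset of the encoders may turn out to be active. One code, designed in advance, must serve every subset.
\end{enumerate}

For a single source with entropy $H$ and varentropy $V>0$, the least achievable rate is \cite{strassen,kv}
\begin{equation}
H+\sqrt{\frac Vn}\,Q^{-1}(\epsilon)-\frac{\log n}{2n}+O\Big(\frac1n\Big), \label{eq:p2p}
\end{equation}
where $Q$ is the standard Gaussian tail function. For a multiple access source code (MASC), the first-order counterpart of \eqref{eq:p2p} is due to Slepian and Wolf \cite{sw}. The second-order counterpart is due to Tan and Kosut \cite{tk} and to Nomura and Han \cite{nh}. Chen, Effros, and Kostina obtained the third-order term \cite[Th.~20]{cek}. They also introduced the random access source code (RASC) and proved that it achieves the same three terms for all active sets at once \cite[Th.~24]{cek}.

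We reprove these two results as Theorems~\ref{thm:masc} and~\ref{thm:rasc}. The argument is built around one set of source sequences, $\cG$, on which every conditional information is at most the corresponding log code size plus $\frac12\log n$. The classical counting converse says that no code decodes much probability outside $\cG$. We show that random binning loses only $O(1/\sqrt n)$ probability inside $\cG$ (Theorem~\ref{thm:ach}). What remains is a normal approximation to the probability of $\cG$.

This shortens the proof in \cite{cek} in three places.
\begin{enumerate}
\item \emph{MASC achievability.} The proof in \cite{cek} applies a consequence of the Berry-Esseen theorem twice for each error event, once conditionally and with random constants. It controls those constants through typical sets for the conditional second and third moments, at the price of an extra moment assumption. We replace all of this by one elementary estimate that needs no moments (Lemma~\ref{lem:key}).
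\item \emph{RASC achievability.} To extract one deterministic code, \cite{cek} feeds the converse into a refined Markov inequality and tunes slack parameters for each active set. Here the part of the error bound that depends on the encoding maps is nonnegative and has mean $O(1/\sqrt n)$, so ordinary averaging is enough.
\item \emph{Gaussian perturbation.} A single inequality converts a small change in probability into a small change in rate (Lemma~\ref{lem:shift}). It holds uniformly along the unbounded boundary of the region and needs no separate case for singular dispersion matrices.
\end{enumerate}
No result of \cite{cek} is used. The only non-elementary input is the multivariate Berry-Esseen theorem, on which \cite{cek} also relies.

Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:masc} and~\ref{sec:rasc} treat the MASC and the RASC. Each gives definitions, then background, then results and proofs. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:shift} proves Lemma~\ref{lem:shift}. Appendix~\ref{app:singular}, which the main proofs do not need, settles a degenerate case left open in \cite{cek}.

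\section{Notation}\label{sec:notation}

We write $[K]=\{1,\dots,K\}$, and $\cP(\cT)$ for the family of nonempty subsets of $\cT$. Logarithms are natural. Vectors are compared coordinate by coordinate, and $\one$ is the all-ones vector.

The sources $X_1,\dots,X_K$ take values in finite or countably infinite alphabets $\cX_1,\dots,\cX_K$. For $\cA\subseteq[K]$, let $X_\cA=(X_i)_{i\in\cA}$, with alphabet $\cX_\cA$. The block $X^n_{[K]}$ consists of $n$ independent copies of $X_{[K]}$. The letter $P$ denotes the source probability of its argument, which may be a letter, a sequence, or a set of sequences. Conditioning on no variables is vacuous, and sums over a conditioning value omit values of probability zero. The conditional information is $\imath(u|y)\triangleq-\log P(u|y)$. It is additive over the letters of a block.

For $\cT\in\cP([K])$ and $\mathbf R\in\mathbb R^{|\cT|}$, define the following vectors, with one coordinate for each $\cA\in\cP(\cT)$:
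\begin{equation}
\overline{\mathbf R}\triangleq\Big(\sum_{i\in\cA}R_i\Big)_{\cA},\qquad
\overline{\boldsymbol\imath}_\cT\triangleq\big(\imath(X_\cA|X_{\cT\setminus\cA})\big)_{\cA}.
\end{equation}
Let $\overline{\mathbf H}_\cT$ and $\mathsf V_\cT$ be the mean and covariance matrix of $\overline{\boldsymbol\imath}_\cT$.

For $\mathbf Z\sim\mathcal N(\mathbf 0,\mathsf V)$, where $\mathsf V$ may be singular, put
\begin{equation}
\Phi(\mathsf V;\mathbf z)\triangleq\PP[\mathbf Z\le\mathbf z],\qquad
\mathscr Q_{\rm inv}(\mathsf V,\epsilon)\triangleq\{\mathbf z:\Phi(\mathsf V;\mathbf z)\ge1-\epsilon\}.
\end{equation}
For $0<\epsilon<1$, the set $\mathscr Q_{\rm inv}(\mathsf V,\epsilon)$ is closed and is bounded below in each coordinate. It is also \emph{increasing}: if it contains $\mathbf z$, it contains every $\mathbf z'\ge\mathbf z$.

\section{Multiple Access Source Coding}\label{sec:masc}

\subsection{Definitions}

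Fix a set of encoders $\cT\in\cP([K])$.

\begin{defn}[MASC]
An $(n,(M_i)_{i\in\cT},\epsilon)$ MASC consists of encoders $\mathsf f_i:\cX_i^n\to[M_i]$, $i\in\cT$, and a decoder $\mathsf g:\prod_{i\in\cT}[M_i]\to\cX_\cT^n$ whose set of correctly decoded sequences
\begin{equation}
\cD\triangleq\big\{x\in\cX^n_\cT:\ \mathsf g\big((\mathsf f_i(x_i))_{i\in\cT}\big)=x\big\}
\end{equation}
satisfies $P(\cD)\ge1-\epsilon$. Here $x_i\in\cX_i^n$ is the block seen by encoder $i$. The rate vector of the code is $(\frac1n\log M_i)_{i\in\cT}$.
\end{defn}

\begin{defn}[Rate region]
The region $\mathscr R^*_\cT(n,\epsilon)$ is the closure of the set of $\mathbf R$ for which there is an $(n,(M_i)_{i\in\cT},\epsilon)$ MASC with $M_i\le e^{nR_i}$ for all $i\in\cT$.
\end{defn}

We use two assumptions on the source:
\begin{align}
\E\big[\operatorname{Var}[\imath(X_\cA|X_{\cT\setminus\cA})\mid X_{\cT\setminus\cA}]\big]&>0\qquad\ \ \text{for all }\cA\in\cP(\cT),\label{eq:A1}\\
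\E\big[\imath(X_\cA|X_{\cT\setminus\cA})^3\big]&<\infty\qquad\text{for all }\cA\in\cP(\cT).\label{eq:A2}
\end{align}
Condition \eqref{eq:A1} says that, for each $\cA$, at least one conditional distribution of $X_\cA$ given $X_{\cT\setminus\cA}$ is not uniform on its support. Both conditions are assumed in \cite{cek}. That paper also requires the conditional third central moments to be square integrable, which we do not.

\subsection{Background}

Random binning goes back to Cover \cite{cover}. The standard one-shot bounds for the MASC are those of Miyake and Kanaya \cite{mk} and Han \cite[Lemmas~7.2.1 and~7.2.2]{han}. Han's achievability bound gives the third-order term $+\frac{\log n}{2n}$, while his converse gives $-\frac{\log n}{2n}$. The latter fact is noted in \cite[Sec.~V-D]{cek} as an alternative to the composite hypothesis testing converse developed there, and we take this route. The difficulty therefore lies in achievability.

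The achievability proof in \cite{cek} adapts the random coding union bound of Polyanskiy, Poor, and Verd\'u and evaluates it with their Berry-Esseen estimate \cite[Th.~16 and Lemma~47]{ppv}. Gavalakis and Kontoyiannis \cite{gk} obtain the third-order term for finite alphabets when the encoder and decoder share side information. They also work with Berry-Esseen bounds.

The closest precedents for our argument come from channel coding. Altu\u{g} and Wagner \cite{aw} refine the random coding bound by separating a threshold event from a pairwise error term, which they bound with a two-dimensional concentration inequality of Esseen. Scarlett, Martinez, and Guill\'en i F\`abregas \cite{smg} rederive that result. They use the fact that outputs having two inputs of unequal likelihood occur in a positive fraction of positions, and then apply \cite[Lemma~47]{ppv} twice. In lossy compression, Tan \cite{tan} obtains a factor $1/n$ from a multivariate estimate of a related kind.

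We also split the error at a threshold, but then use the Bhattacharyya inequality (see \cite[Ch.~5]{gallager}) to write the pairwise term as the square of a one-dimensional sum. To bound that sum, we condition until only a binomial variable is left. This device is classical in the theory of concentration functions \cite{rogozin}.

\subsection{Non-Asymptotic Bounds}

Given $n$ and code sizes $(M_i)_{i\in\cT}$, define
\begin{gather}
M_\cA\triangleq\prod_{i\in\cA}M_i,\qquad \tau_\cA\triangleq\frac1{M_\cA\sqrt n},\label{eq:tau}\\
\cG\triangleq\big\{x\in\cX_\cT^n:\ P(x)>0\text{ and }P(x_\cA|x_{\cT\setminus\cA})\ge\tau_\cA\text{ for all }\cA\in\cP(\cT)\big\}.\label{eq:G}
\end{gather}
The set $\cG$ depends on the code only through its sizes. It appears in the analysis and not in the decoder.

\subsubsection{Achievability}

\emph{Random binning} draws the values $\mathsf f_i(x_i)$, for all $i$ and $x_i$, independently and uniformly from $[M_i]$. For the \emph{maximum likelihood decoder}, fix a list of the sequences of positive probability in nonincreasing order of probability. The decoder outputs the first sequence on the list that matches the received codewords, and a fixed sequence if there is none.

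\begin{thm}[Achievability]\label{thm:ach}
Assume \eqref{eq:A1}. There is a constant $C_\cT$, depending only on the distribution of $X_\cT$, such that for all $n$ and all code sizes, random binning with maximum likelihood decoding satisfies
\begin{equation}
\E\big[P(\cG\setminus\cD)\big]\le\frac{C_\cT}{\sqrt n},\label{eq:ach}
\end{equation}
where the expectation is over the binning.
\end{thm}

The proof rests on the following estimate.

\begin{lem}\label{lem:key}
Let $(U^n,Y^n)$ consist of $n$ independent copies of a discrete pair $(U,Y)$ with $\E[\operatorname{Var}[\imath(U|Y)\mid Y]]>0$. There is a constant $C$, depending only on the distribution of $(U,Y)$, such that for all $n\ge1$ and $\tau>0$,
\begin{equation}
\sum_{y}P(y)\Bigg(\sum_{u:\,P(u|y)\ge\tau}\sqrt{P(u|y)}\Bigg)^{2}\le\frac{C}{n\tau},\label{eq:key}
\end{equation}
where $u$ and $y$ range over sequences of length $n$.
\end{lem}

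\begin{proof}
Put $I=\imath(U^n|Y^n)$, $t=-\log\tau$, and $W=e^{-|I-t|/2}$. The inner sum in \eqref{eq:key} equals
\[
\E\big[e^{I/2}1\{I\le t\}\mid Y^n=y\big]\le\tau^{-1/2}\,\E[W\mid Y^n=y].
\]
It therefore suffices to show that $\E\big[\E[W|Y^n]^2\big]\le C/n$.

By hypothesis, there are letters $(u_0,y_0)$ and $(u_1,y_0)$ of positive probability with $\Delta\triangleq\imath(u_1|y_0)-\imath(u_0|y_0)>0$. Let $q=P(u_0,y_0)+P(u_1,y_0)$ and $p=P(u_1,y_0)/q\in(0,1)$. Form $\tilde U^n$ from $U^n$ by erasing $U_j$ whenever $(U_j,Y_j)$ is one of these two letters. The number $N$ of erasures is $\operatorname{Binomial}(n,q)$.

Given $(\tilde U^n,Y^n)$, the erased symbols are independent, and each equals $u_1$ with probability $p$. Thus $I=I_0+\Delta J$, where $I_0$ is determined by $(\tilde U^n,Y^n)$ and $J$ is conditionally $\operatorname{Binomial}(N,p)$. By Stirling's formula, every $\operatorname{Binomial}(N,p)$ probability is at most $C_p/\sqrt{N+1}$, where $C_p$ depends only on $p$. Summing two geometric series gives
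\begin{equation}
\E[W\mid\tilde U^n,Y^n]\le\frac{C_p}{\sqrt{N+1}}\sum_{k\in\mathbb Z}e^{-|I_0+k\Delta-t|/2}\le\frac{C'}{\sqrt{N+1}},\qquad C'\triangleq\frac{2C_p}{1-e^{-\Delta/2}}.
\end{equation}
By Jensen's inequality,
\[
\E\big[\E[W|Y^n]^2\big]\le\E\big[\E[W|\tilde U^n,Y^n]^2\big]\le\E\Big[\frac{C'^2}{N+1}\Big]=C'^2\,\frac{1-(1-q)^{n+1}}{(n+1)q}\le\frac{C'^2}{nq}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
If $x\in\cG\setminus\cD$, then some $x'\ne x$ with $P(x')\ge P(x)$ has the same codewords as $x$. Let $\cA=\{i:x_i'\ne x_i\}$, and write $x=(u,y)$ and $x'=(u',y)$, where $y=x_{\cT\setminus\cA}$. Then $P(u'|y)\ge P(u|y)\ge\tau_\cA$. Any fixed pair $x,x'$ differing exactly on $\cA$ receives the same codewords with probability $1/M_\cA$. Hence
\begin{align}
\E\big[P(\cG\setminus\cD)\big]
&\le\sum_{\cA\in\cP(\cT)}\frac1{M_\cA}\sum_yP(y)\sum_{u,u'}P(u|y)\,1\{P(u'|y)\ge P(u|y)\ge\tau_\cA\}\label{eq:union}\\
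&\le\sum_{\cA\in\cP(\cT)}\frac1{M_\cA}\sum_yP(y)\Bigg(\sum_{u:\,P(u|y)\ge\tau_\cA}\sqrt{P(u|y)}\Bigg)^2\label{eq:bhatt}\\
&\le\sum_{\cA\in\cP(\cT)}\frac{C_\cA'}{M_\cA\,n\,\tau_\cA}=\frac1{\sqrt n}\sum_{\cA\in\cP(\cT)}C_\cA'.\label{eq:final}
\end{align}
Here \eqref{eq:union} is the union bound. Step \eqref{eq:bhatt} uses $P(u|y)\le\sqrt{P(u|y)P(u'|y)}$, which holds whenever the indicator is one. Step \eqref{eq:final} applies Lemma~\ref{lem:key} to $(U,Y)=(X_\cA,X_{\cT\setminus\cA})$, with constant $C_\cA'$, and then \eqref{eq:tau}.
\end{proof}

\subsubsection{Converse}

The matching bound is the classical one, and we include its proof.

\begin{thm}[Converse; {\cite{mk}, \cite[Lemma~7.2.2]{han}}]\label{thm:conv}
Every MASC satisfies $P(\cD\setminus\cG)\le2^{|\cT|}/\sqrt n$.
\end{thm}

\begin{proof}
Fix $\cA\in\cP(\cT)$ and a value $y$ of $X^n_{\cT\setminus\cA}$. This fixes the codewords of the encoders outside $\cA$, so at most $M_\cA$ sequences $u$ have $(u,y)\in\cD$. Those with $P(u|y)<\tau_\cA$ have total conditional probability at most $M_\cA\tau_\cA=1/\sqrt n$. Average over $y$ and sum over $\cA$.
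\end{proof}

\subsection{Asymptotics: The Third-Order Region}

For real $c$, define
\begin{equation}
\mathscr R_\cT(n,\epsilon,c)\triangleq\Big\{\mathbf R\in\mathbb R^{|\cT|}:\ \overline{\mathbf R}\in\overline{\mathbf H}_\cT+\frac{\mathscr Q_{\rm inv}(\mathsf V_\cT,\epsilon)}{\sqrt n}-\frac{\log n}{2n}\one+\frac cn\one\Big\}.\label{eq:region}
\end{equation}
This set is closed and increasing, and it shrinks as $c$ grows.

\begin{thm}[Third-order MASC region]\label{thm:masc}
Assume \eqref{eq:A1} and \eqref{eq:A2}, and let $0<\epsilon<1$. There is a constant $c$ such that, for all sufficiently large $n$,
\begin{equation}
\mathscr R_\cT(n,\epsilon,c)\subseteq\mathscr R^*_\cT(n,\epsilon)\subseteq\mathscr R_\cT(n,\epsilon,-c).
\end{equation}
\end{thm}

The case $|\cT|=2$ contains \cite[Th.~20]{cek}, and the case $|\cT|=1$ is \eqref{eq:p2p}. To prove the theorem, we need only estimate $P(\cG)$. This takes two facts about Gaussian approximation.

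\begin{thm}[Multivariate Berry-Esseen; {Bentkus \cite[Th.~1.1]{bentkus}}]\label{thm:be}
Let $\mathbf W_1,\dots,\mathbf W_n$ be i.i.d.\ vectors in $\mathbb R^r$ with mean zero and identity covariance, and let $\mathbf G$ be standard Gaussian in $\mathbb R^r$. For every convex Borel set $\mathscr C$,
\begin{equation}
\bigg|\PP\Big[\frac1{\sqrt n}\sum_{j=1}^n\mathbf W_j\in\mathscr C\Big]-\PP[\mathbf G\in\mathscr C]\bigg|\le\frac{400\,r^{1/4}\,\E\|\mathbf W_1\|_2^3}{\sqrt n}.
\end{equation}
\end{thm}

\begin{lem}\label{lem:shift}
Let $\mathbf Z\sim\mathcal N(\mathbf 0,\mathsf V)$ with $\mathsf V\ne0$, and put $\kappa=\frac\pi2\E\|\mathbf Z\|_\infty$. If $0<\alpha<\beta<1$ and $\Phi(\mathsf V;\mathbf z)\ge\alpha$, then
\begin{equation}
\Phi(\mathsf V;\mathbf z+s\one)\ge\beta\qquad\text{for all }s\ge\frac{\kappa(\beta-\alpha)}{\alpha(1-\beta)}.
\end{equation}
\end{lem}

The proof is in Appendix~\ref{app:shift}. The lemma plays the role of \cite[Lemma~13]{cek}. Together, the two facts give the following estimate.

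\begin{lem}\label{lem:normal}
Assume \eqref{eq:A1} and \eqref{eq:A2}, and fix $0<\epsilon<1$ and $b>0$. There are constants $c$ and $n_0$ such that, for all $n\ge n_0$ and all code sizes, the rate vector $\mathbf R=(\frac1n\log M_i)_{i\in\cT}$ satisfies
\begin{align}
\mathbf R\in\mathscr R_\cT(n,\epsilon,c)\ &\Longrightarrow\ P(\cG)\ge1-\epsilon+\frac b{\sqrt n},\label{eq:in}\\
P(\cG)\ge1-\epsilon-\frac b{\sqrt n}\ &\Longrightarrow\ \mathbf R\in\mathscr R_\cT(n,\epsilon,-c).\label{eq:out}
\end{align}
\end{lem}

\begin{proof}
Write $F=\Phi(\mathsf V_\cT;\cdot)$ and $\mathbf z=\sqrt n\,\big(\overline{\mathbf R}-\overline{\mathbf H}_\cT+\frac{\log n}{2n}\one\big)$. By \eqref{eq:region},
\begin{equation}
\mathbf R\in\mathscr R_\cT(n,\epsilon,\pm c)\iff F\Big(\mathbf z\mp\frac c{\sqrt n}\one\Big)\ge1-\epsilon.\label{eq:equiv}
\end{equation}

By \eqref{eq:A1}, $\mathsf V_\cT\neq0$. Factor $\mathsf V_\cT=\mathsf S\mathsf S^{T}$, where $\mathsf S$ has full column rank. A centered random vector lies almost surely in the range of its covariance matrix. Hence $\overline{\boldsymbol\imath}_\cT-\overline{\mathbf H}_\cT=\mathsf S\mathbf W$, where $\mathbf W$ has mean zero, identity covariance, and, by \eqref{eq:A2}, a finite third moment. Taking logarithms in \eqref{eq:G} shows that $P(\cG)=\PP[\mathsf S\,n^{-1/2}\sum_j\mathbf W_j\le\mathbf z]$, where the $\mathbf W_j$ are independent copies of $\mathbf W$. The set $\{\mathbf w:\mathsf S\mathbf w\le\mathbf z\}$ is convex, so Theorem~\ref{thm:be} gives
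\begin{equation}
|P(\cG)-F(\mathbf z)|\le\frac B{\sqrt n},\label{eq:be}
\end{equation}
with $B$ depending only on the source.

Let $\delta=(b+B)/\sqrt n$ and $c=2\kappa(b+B)/(\epsilon(1-\epsilon))$, with $\kappa$ as in Lemma~\ref{lem:shift} for $\mathsf V_\cT$. Choose $n_0$ so that $\delta\le\frac12\min\{\epsilon,1-\epsilon\}$ for $n\ge n_0$. Then $s=c/\sqrt n$ is admissible in Lemma~\ref{lem:shift} for both $(\alpha,\beta)=(1-\epsilon,\,1-\epsilon+\delta)$ and $(\alpha,\beta)=(1-\epsilon-\delta,\,1-\epsilon)$. Therefore
\[
F(\mathbf z-s\one)\ge1-\epsilon\ \Longrightarrow\ F(\mathbf z)\ge1-\epsilon+\delta,
\qquad
F(\mathbf z)\ge1-\epsilon-\delta\ \Longrightarrow\ F(\mathbf z+s\one)\ge1-\epsilon.
\]
By \eqref{eq:equiv} and \eqref{eq:be}, these give \eqref{eq:in} and \eqref{eq:out}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:masc}: achievability]
Let $c_1$ be the constant of Lemma~\ref{lem:normal} for $b=C_\cT$, and take $\mathbf R\in\mathscr R_\cT(n,\epsilon,c_1+|\cT|\log2)$. The entropies $H(X_i|X_{\cT\setminus\{i\}})$ are positive by \eqref{eq:A1}, and $\mathscr Q_{\rm inv}(\mathsf V_\cT,\epsilon)$ is bounded below. So once $n$ exceeds a threshold that does not depend on $\mathbf R$, every $R_i$ is positive. Then $M_i=\lfloor e^{nR_i}\rfloor\ge e^{nR_i}/2$, and the rate vector of these sizes lies in $\mathscr R_\cT(n,\epsilon,c_1)$. By Theorem~\ref{thm:ach} and \eqref{eq:in}, some code of these sizes has
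\[
P(\cD)\ge P(\cG)-P(\cG\setminus\cD)\ge P(\cG)-\frac{C_\cT}{\sqrt n}\ge1-\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:masc}: converse]
If $P(\cD)\ge1-\epsilon$, then Theorem~\ref{thm:conv} gives $P(\cG)\ge1-\epsilon-2^{|\cT|}/\sqrt n$. By \eqref{eq:out} with $b=2^{|\cT|}$, the rate vector of the code lies in $\mathscr R_\cT(n,\epsilon,-c_2)$ for a constant $c_2$. That set is closed and increasing, so it contains $\mathscr R^*_\cT(n,\epsilon)$. Take $c=\max\{c_1+|\cT|\log2,\,c_2\}$.
\end{proof}

\begin{remark}\label{rem:feedback}
Suppose that, before encoding, all encoders are told a function of the sources that takes at most $L$ values, with $L$ fixed. The count $M_\cA$ in the proof of Theorem~\ref{thm:conv} becomes $LM_\cA$, which changes only $b$. Bounded feedback or cooperation therefore leaves the outer bound intact, as in \cite[Th.~23]{cek}.
\end{remark}

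\section{Random Access Source Coding}\label{sec:rasc}

\subsection{Definitions and Coding Strategy}

In the model of \cite[Sec.~VI-A]{cek}, encoder $i$ maps its block to a string over $[Q_i]$ without knowing the active set $\cT$. It sends this string one symbol at a time. The decoder knows $\cT$ and stops the transmission at a preassigned time $m_\cT$.

\begin{defn}[RASC]
Fix positive integers $(Q_i)_{i\in[K]}$ and $(m_\cT)_{\cT\in\cP([K])}$, and let $m=\max_\cT m_\cT$. An $(n,(m_\cT),(Q_i),(\epsilon_\cT))$ RASC consists of one encoder $\mathsf f_i:\cX_i^n\to[Q_i]^m$ for each $i\in[K]$ and one decoder $\mathsf g_\cT$ for each $\cT\in\cP([K])$. Decoder $\mathsf g_\cT$ sees the first $m_\cT$ symbols from each encoder in $\cT$, and it must recover $X^n_\cT$ with error probability at most $\epsilon_\cT$. The rate vectors of the code are
\begin{equation}
\mathbf R_\cT\triangleq\Big(\frac{m_\cT\log Q_i}{n}\Big)_{i\in\cT},\qquad\cT\in\cP([K]).\label{eq:rates}
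\end{equation}
\end{defn}

For each $\cT$, the truncated encoders and $\mathsf g_\cT$ form a MASC with sizes $M_i=Q_i^{m_\cT}$. We write $\cD_\cT$ and $\cG_\cT$ for the corresponding sets $\cD$ and $\cG$.

\subsection{Background}

Rateless Slepian-Wolf coding with one-bit feedback appears in Draper \cite{draper}, and the use of scheduled stopping times comes from random access channel coding \cite{eky}. A RASC must meet $2^K-1$ error constraints with the same encoders. A random code that meets each constraint on average need not have a realization that meets them all. Averaging the sum of the error probabilities does not help, since each is of constant order.

In \cite[Lemma~25]{cek}, this is overcome by subtracting the error probability of the best possible code before applying Markov's inequality, so the converse enters the achievability proof. In our bound the constant-order term $1-P(\cG_\cT)$ is the same for every realization, and only the remainder needs to be averaged.

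\subsection{Asymptotics: Third-Order Performance}

\begin{thm}[Third-order RASC performance]\label{thm:rasc}
Assume \eqref{eq:A1} and \eqref{eq:A2} for every $\cT\in\cP([K])$, and fix $\epsilon_\cT\in(0,1)$ for each such $\cT$. There is a constant $c$ such that, for all sufficiently large $n$, the following hold for every choice of $(m_\cT)$ and $(Q_i)$, with $\mathbf R_\cT$ as in \eqref{eq:rates}.
\begin{enumerate}
\item If $\mathbf R_\cT\in\mathscr R_\cT(n,\epsilon_\cT,c)$ for all $\cT$, then a deterministic $(n,(m_\cT),(Q_i),(\epsilon_\cT))$ RASC exists.
\item If such a RASC exists, then $\mathbf R_\cT\in\mathscr R_\cT(n,\epsilon_\cT,-c)$ for all $\cT$.
\end{enumerate}
\end{thm}

This is \cite[Th.~24]{cek} without its square-integrability assumption.

\begin{proof}[Proof of Theorem~\ref{thm:rasc}: converse]
For each $\cT$, the RASC yields a MASC with rate vector $\mathbf R_\cT$ and error probability at most $\epsilon_\cT$. Apply Theorem~\ref{thm:masc}, and take $c$ at least as large as each of the finitely many constants it provides.
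\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rasc}: achievability]
Let $b=\sum_\cT C_\cT$, and take $c$ at least as large as the constant of Lemma~\ref{lem:normal} for $(\cT,\epsilon_\cT,b)$, for every $\cT$. Draw all strings $\mathsf f_i(x_i)$ independently and uniformly from $[Q_i]^m$, and use maximum likelihood decoders. For each $\cT$, the prefixes of length $m_\cT$ form a random binning. Theorem~\ref{thm:ach} therefore gives
\begin{equation}
\E\Bigg[\sum_{\cT\in\cP([K])}P(\cG_\cT\setminus\cD_\cT)\Bigg]\le\frac b{\sqrt n}.
\end{equation}
Fix a realization for which the sum is at most $b/\sqrt n$. Its terms are nonnegative, so each is at most $b/\sqrt n$. By \eqref{eq:in}, this one code satisfies $P(\cD_\cT)\ge P(\cG_\cT)-b/\sqrt n\ge1-\epsilon_\cT$ for every $\cT$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Both third-order theorems follow from the fact that a good code decodes the threshold set $\cG$, up to probability $O(1/\sqrt n)$. The term $-\frac{\log n}{2n}$ has a simple source. An error inside $\cG$ needs a transmitted sequence and a competitor, and the dominant contribution comes from pairs in which both have information near the threshold. Each of the two costs a factor $n^{-1/2}$ in Lemma~\ref{lem:key}. Their product $1/n$ allows the threshold to exceed the log code size by $\frac12\log n$.

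The two assumptions have separate roles. Non-uniformity \eqref{eq:A1} drives the coding bound, while the third moment \eqref{eq:A2} enters only through the normal approximation. We have not revisited the other results of \cite{cek}, such as those on composite hypothesis testing and identical encoders.

\appendices

\section{Proof of Lemma~\ref{lem:shift}}\label{app:shift}

We use the rotation argument of Maurey and Pisier \cite{pisier}. Write $F=\Phi(\mathsf V;\cdot)$, and let $\mathbf Z'$ be an independent copy of $\mathbf Z$. For $0\le\theta\le\pi/2$, put
\[
\mathbf Z_\theta=\mathbf Z\cos\theta+\mathbf Z'\sin\theta,\qquad
\dot{\mathbf Z}_\theta=-\mathbf Z\sin\theta+\mathbf Z'\cos\theta,\qquad
w(\theta)=\max_k\,(\mathbf Z_\theta-\mathbf z)_k .
\]
For each $\theta$, the vectors $\mathbf Z_\theta$ and $\dot{\mathbf Z}_\theta$ are independent and $\mathcal N(\mathbf 0,\mathsf V)$. The function $w$ is Lipschitz, with $|w'(\theta)|\le\|\dot{\mathbf Z}_\theta\|_\infty$ almost everywhere. If $w(0)\le0$ and $w(\pi/2)>s$, then $w$ crosses the interval $(0,s)$. Hence
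\[
s\,1\{w(0)\le0,\ w(\pi/2)>s\}\le\int_0^{\pi/2}1\{0<w(\theta)\le s\}\,\|\dot{\mathbf Z}_\theta\|_\infty\,d\theta.
\]
Taking expectations, and using independence on each side, gives
\begin{equation}
s\,F(\mathbf z)\big(1-F(\mathbf z+s\one)\big)\le\kappa\big(F(\mathbf z+s\one)-F(\mathbf z)\big).
\end{equation}
If $F(\mathbf z)\ge\alpha$ and $F(\mathbf z+s\one)<\beta$, this yields $s\alpha(1-\beta)<\kappa(\beta-\alpha)$, contrary to the choice of $s$. \hfill$\square$

\section{Sources with Uniform Conditional Distributions}\label{app:singular}

Condition \eqref{eq:A1} can fail even when all varentropies are positive. An example is the pair with $P(0,0)=P(1,0)=\frac14$ and $P(0,1)=\frac12$, for $\cA=\{1\}$. For such a coordinate, \cite[Sec.~V-D]{cek} places the third-order term between $-\frac{\log n}{2n}$ and $0$. The same proof as above shows that it is $0$, in analogy with singular channels \cite{aw2}.

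\begin{prop}
Assume \eqref{eq:A2}, and suppose that every coordinate of $\overline{\boldsymbol\imath}_\cT$ has positive variance. Then Theorem~\ref{thm:masc} holds once the term $-\frac{\log n}{2n}$ in \eqref{eq:region} is deleted from each coordinate $\cA$ at which \eqref{eq:A1} fails.
\end{prop}

\begin{proof}
For each such $\cA$, use $\tau_\cA=1/M_\cA$ in \eqref{eq:G}. Put $t=\log M_\cA$ and $I=\imath(X^n_\cA|X^n_{\cT\setminus\cA})$. Now $I$ is almost surely a function of $X^n_{\cT\setminus\cA}$, and $X_\cA^n$ is conditionally uniform on $e^I$ points. The term of $\cA$ in \eqref{eq:union} thus equals $\E[e^{I-t}1\{I\le t\}]$. Its term in the proof of Theorem~\ref{thm:conv} is at most $\E[e^{t-I}1\{I>t\}]$.

Both terms are at most $\E[e^{-|I-t|}]$. By Theorem~\ref{thm:be} with $r=1$, the variable $I$ falls in any unit interval with probability $O(1/\sqrt n)$, uniformly over intervals. Summing over unit intervals gives $\E[e^{-|I-t|}]=O(1/\sqrt n)$, uniformly in $t$. Theorems~\ref{thm:ach} and~\ref{thm:conv} therefore hold with new constants.

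In Lemma~\ref{lem:normal}, drop $\frac{\log n}{2n}$ from the same coordinates of $\mathbf z$. The rest of the proof uses \eqref{eq:A1} only to ensure that $\mathsf V_\cT\ne0$ and that the conditional entropies are positive. Both follow from the positive variances.
\end{proof}

In particular, for the unmodified region \eqref{eq:region}, condition \eqref{eq:A1} cannot be weakened to positivity of the varentropies, which is the hypothesis given in the remark on more than two encoders in \cite[Sec.~V-D]{cek}.

\end{document}
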